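\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[text={470pt,660pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title[Additive functionals of conditioned BGW trees]{A short proof of the phase transition for additive functionals of conditioned Bienaym\'e-Galton-Watson trees}
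\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham, Delmas and Nassif proved an invariance principle, with a phase transition, for sums of powers of the sizes and heights of the subtrees of a conditioned Bienaym\'e-Galton-Watson tree with offspring distribution in a stable domain of attraction. We give a short proof of their theorem. It uses the local limit theorem and the convergence of the height process, and needs no computation on the stable L\'evy tree. The required moment bounds for the height are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Many statistics of trees used in computer science and in phylogenetics, such as the total path length, the cost of a divide-and-conquer algorithm and several balance indices, are additive functionals. This means that they have the form
\[
F(\bt)=\sum_{w\in\bt}f(\bt_w),
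\]
where $\bt_w$ consists of $w$ and its descendants and $f$ is called the toll function. We consider tolls which are products of a power of the size $|\bt|$ and a power of the height $\hh(\bt)$. The sum is then restricted to the set $\bt^\circ$ of internal vertices, so that negative powers make sense.

On a large Bienaym\'e-Galton-Watson (BGW) tree conditioned on its size, such a sum may be governed by the small subtrees, see Janson \cite{J16}, or by the macroscopic ones. The second situation is the global regime. For powers of the size, it was studied by Fill and Kapur \cite{FK} for binary trees, by Fill and Janson \cite{FJ} for offspring distributions with finite variance, and by Delmas, Dhersin and Sciauveau \cite{DDS}, who conjectured the location of the transition in the stable case. Abraham, Delmas and Nassif \cite{ADN} proved this conjecture and included powers of the height. Their main theorem is the subject of this paper.

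Let $\xi,\xi_1,\xi_2,\ldots$ be independent $\N$-valued random variables with a common law, and set $S_n=\xi_1+\cdots+\xi_n$. We assume throughout that:
\begin{enumerate}[label=($\xi$\arabic*),leftmargin=*]
\item\label{xi1} $\E[\xi]=1$ and $\P(\xi=0)>0$;
\item\label{xi2} for some $\gamma\in(1,2]$, $\kappa>0$ and positive numbers $b_n$, the ratio $(S_n-n)/b_n$ converges in distribution to a variable $X$ with $\E[\exp(-\lambda X)]=\exp(\kappa\lambda^\gamma)$ for $\lambda\ge0$;
\item\label{xi3} $0<\inf_n b_n/n^{1/\gamma}\le\sup_n b_n/n^{1/\gamma}<\infty$.
\end{enumerate}
Let $\tau^n$ be a BGW($\xi$) tree conditioned to have $n$ vertices. Limits are taken along those $n$ for which it exists. Let $\cT$ be the stable L\'evy tree of unit mass with branching mechanism $\psi(\lambda)=\kappa\lambda^\gamma$ and let $\ell$ be its length measure. The subtree $\cT_y$ above $y\in\cT$ has mass $\m(\cT_y)$ and height $\hh(\cT_y)$. For $\alpha,\beta\in\R$, put
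\[
Z_n(\alpha,\beta)=\frac{b_n^{1+\beta}}{n^{1+\alpha+\beta}}\sum_{w\in\tau^{n,\circ}}|\tau^n_w|^{\alpha}\,\hh(\tau^n_w)^\beta,
\qquad
Z(\alpha,\beta)=\int_{\cT}\m(\cT_y)^{\alpha}\,\hh(\cT_y)^\beta\,\ell(\dd y).
\]

\begin{thm}[{\cite[Theorem 1.1]{ADN}}]\label{thm:main}
Assume \ref{xi1}--\ref{xi3} and let $\alpha,\beta\in\R$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\gamma\alpha+(\gamma-1)\beta>1$, then $Z_n(\alpha,\beta)\to Z(\alpha,\beta)$ in distribution and
\[
\lim_{n\to\infty}\E[Z_n(\alpha,\beta)]=\E[Z(\alpha,\beta)]<\infty.
\]
\item If $\gamma\alpha+(\gamma-1)\beta\le1$, then $Z_n(\alpha,\beta)\to\infty$ in probability and $\E[Z_n(\alpha,\beta)]\to\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Our $\alpha$ is called $\alpha'$ in \cite{ADN}. Numbered references to that paper follow its first arXiv version.
\item We prove (i) as a convergence in $L^1$, under a coupling which does not depend on $(\alpha,\beta)$. The convergence in distribution is therefore joint for finitely many pairs.
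\item Besides textbook probability, we quote two results, both stated in Section \ref{sec:BGW} and both used in \cite{ADN}: the local asymptotics of the total progeny, and Duquesne's limit theorem \cite{D}.
\item The paper \cite{ADN} contains further results, among them limit theorems for more general tolls and the a.s.\ divergence of $Z(\alpha,\beta)$ in case (ii). We neither use nor reprove them.
\end{enumerate}
\end{remark}

The proof in \cite{ADN} rests on the Gromov-Hausdorff-Prokhorov continuity of a measure indexed by a tree, on a space of measures adapted to unbounded test functions, and on Kortchemski's tail bounds for the height \cite{K17}. It also uses Bismut's decomposition of the stable tree, which is combined with a second moment method and a zero-one law to obtain divergence. We replace these tools by three observations.

First, $Z_n$ is the integral of a step function $G_n$ of two real variables, and uniform convergence of the height process forces $G_n$ to converge almost everywhere. The integral of $G_n^p$ is again a sum of the same type, so a first moment bound provides uniform integrability. Weighting a subtree by its mass, as $G_n$ does, is an idea of \cite{DDS,ADN}, and the passage to exponents $p>1$ appears in \cite[Lemma 5.2]{ADN}.

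Second, part (ii) reduces to the critical line, where $Z_n$ is comparable to $F(\tau^n)/n$. The toll has infinite mean there under the unconditioned law, so divergence follows from the law of large numbers for fringe subtrees of Aldous \cite{A91} and Janson \cite{J12}. Fill and Janson \cite{FJ} apply this law to nonpositive powers of the size.

Third, $\hh(\bt)^m$ is at most $m$ times the additive functional with toll $\hh^{m-1}$. The first moment bound therefore controls the positive moments of the height in terms of themselves, and this suffices to bound them. Negative moments come from a short estimate on the width.

Section \ref{sec:def} fixes notation, and Section \ref{sec:G} contains the deterministic convergence lemma. The two quoted results are in Section \ref{sec:BGW} and the moment estimates in Section \ref{sec:tech}. Theorem \ref{thm:main} is proved in Section \ref{sec:phase}.

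\section{Definitions and notations}\label{sec:def}

We write $c$ and $C$ for positive finite constants which may change from line to line. Unless stated otherwise, they depend only on the law of $\xi$, on $(b_n)$ and on the exponents under consideration. We set
\[
\theta=1-1/\gamma\qquad\text{and}\qquad a_n=b_n/n,
\]
so that $c\,n^{-\theta}\le a_n\le C n^{-\theta}$ by \ref{xi3}. The condition $\gamma\alpha+(\gamma-1)\beta>1$ reads $\alpha+\theta\beta>1/\gamma$.

\subsection{Discrete trees}\label{sec:discrete}
Discrete trees are finite, rooted and ordered. The generation of a vertex $w$ is $H(w)$, the root having generation $0$, and $\hh(\bt)=\max_{w\in\bt}H(w)$. A vertex counts as its own ancestor and descendant. It is internal if it has a child, that is, if $|\bt_w|\ge2$.

Let $v_0,\ldots,v_{n-1}$ be the vertices of $\bt$ in depth-first order. The sequence $(H(v_i))$ determines $\bt$. The descendants of $w$ occupy $|\bt_w|$ consecutive positions, starting with $w$, and the next vertex, if there is one, has generation at most $H(w)$.

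The \emph{code} of $\bt$ is the word listing the numbers of children of $v_0,\ldots,v_{n-1}$. It also determines $\bt$. No code is a proper prefix of another, since a code ends at the first $j\ge1$ for which its first $j$ letters sum to $j-1$. Consequently, the number of vertices $w$ with $\bt_w=\bu$ equals the number of occurrences of the code of $\bu$ as a block of consecutive letters in the code of $\bt$.

\subsection{Real trees}\label{sec:real}
We refer to \cite{E} for background. An excursion is a continuous function $e\colon[0,1]\to\R_+$ with $e(0)=e(1)=0$. It codes a real tree $T$, the quotient of $[0,1]$ by the pseudo-distance
\[
e(s)+e(t)-2\min_{[s\wedge t,\,s\vee t]}e .
\]
The root is the class of $0$, and the mass measure $\mu$ is the image of Lebesgue measure. The length measure $\ell$ is $\sigma$-finite, vanishes on the leaves and restricts to Lebesgue measure on each segment. If $T_y$ is the set of descendants of $y$, then $\m(T_y)=\mu(T_y)$, and $\hh(T_y)$ is the largest distance from $y$ to a point of $T_y$.

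For $0<r<e(s)$, put
\[
J_{s,r}=\Big\{t\in[0,1]\colon \min_{[s\wedge t,\,s\vee t]}e\ge r\Big\},\qquad \sigma_{s,r}=|J_{s,r}|,\qquad M_{s,r}=\max_{J_{s,r}}e .
\]
Thus $J_{s,r}$ is the largest interval containing $s$ on which $e\ge r$, and $\sigma_{s,r}$ is its length. If $y$ is the ancestor at height $r$ of the class of $s$, then $J_{s,r}$ is the preimage of $T_y$. Hence
\begin{equation}\label{eq:mh}
\m(T_y)=\sigma_{s,r}>0\qquad\text{and}\qquad \hh(T_y)=M_{s,r}-r>0.
\end{equation}
Every point other than the root and the leaves arises as such a $y$.

\section{A function indexed by a tree}\label{sec:G}

Fix $\alpha,\beta\in\R$. We write the continuous and the discrete functionals as integrals over $[0,1)\times\R_+$. The symbol $\iint$ denotes integration over this strip with respect to Lebesgue measure.

For an excursion $e$ coding a tree $T$, define
\[
G_e(s,r)=\sigma_{s,r}^{\alpha-1}\,(M_{s,r}-r)^\beta\quad\text{if }0<r<e(s),
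\]
and $G_e(s,r)=0$ otherwise. This is a measurable function of $(e,s,r)$. Write one factor $\m(T_y)$ as $\int\ind_{\{x\in T_y\}}\,\mu(\dd x)$, exchange the integrals, and parametrize the ancestors of $x$ by their height. By \eqref{eq:mh} we obtain, as in \cite[Proposition 3.2]{ADN},
\begin{equation}\label{eq:intGe}
\int_T\m(T_y)^\alpha\,\hh(T_y)^\beta\,\ell(\dd y)=\iint G_e .
\end{equation}

Now let $\bt$ be a discrete tree with $n$ vertices and let $a>0$. Its rescaled height function is $e_{\bt,a}(s)=aH(v_{\lfloor ns\rfloor})$ for $s\in[0,1)$. To $w\in\bt$ we attach the interval and the rectangle
\[
I_w=\{s\in[0,1)\colon v_{\lfloor ns\rfloor}\text{ is a descendant of }w\},\qquad
R_w=I_w\times\big[aH(w),\,aH(w)+a\big).
\]
The rectangles are disjoint, and $R_w$ has area $a|\bt_w|/n$. Set
\[
G_{\bt,a}=\sum_{w\in\bt^\circ}\Big(\frac{|\bt_w|}{n}\Big)^{\alpha-1}\big(a\,\hh(\bt_w)\big)^\beta\,\ind_{R_w}.
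\]
This function vanishes for $r\ge a\,\hh(\bt)$, and for every $p\ge1$,
\begin{equation}\label{eq:intGt}
\iint G_{\bt,a}^{\,p}=a\sum_{w\in\bt^\circ}\Big(\frac{|\bt_w|}{n}\Big)^{1+p(\alpha-1)}\big(a\,\hh(\bt_w)\big)^{p\beta}.
\end{equation}

\begin{lemma}\label{lem:ae}
Let $\bt^n$ be trees with $n$ vertices, where $n\to\infty$ along some sequence. If $e_n=e_{\bt^n,a_n}$ converges uniformly on $[0,1)$ to an excursion $e$, then $G_{\bt^n,a_n}\to G_e$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $s$. If $r>e(s)$, then $r\ge e_n(s)+a_n$ for large $n$, and both functions vanish at $(s,r)$. The maps $r\mapsto\sigma_{s,r}$ and $r\mapsto M_{s,r}$ are nonincreasing on $(0,e(s))$, so they have countably many discontinuities. It is thus enough to consider $r\in(0,e(s))$ at which both are continuous.

For large $n$ we have $r<e_n(s)$. Let $w=w_n$ be the ancestor of $v_{\lfloor ns\rfloor}$ in generation $\lfloor r/a_n\rfloor$. It is a strict ancestor, hence internal, and $(s,r)\in R_w$. We claim that for $0<\eta<r\wedge(e(s)-r)$ and $n$ large,
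\begin{equation}\label{eq:sandwich}
J_{s,r+\eta}\subset I_w\subset J_{s,r-\eta}.
\end{equation}
On the interval $I_w$ we have $e_n\ge a_nH(w)>r-a_n$, and so $e\ge r-\eta$ for large $n$. This is the second inclusion. For the first, note that $J_{s,r+\eta}$ is an interval of $(0,1)$ containing $s$, on which $e_n>r$ for large $n$. It contains neither endpoint of $I_w$, since at an endpoint other than $1$ we have $e_n\le a_nH(w)\le r$.

Letting $n\to\infty$ and then $\eta\to0$ in \eqref{eq:sandwich} gives
\[
\frac{|\bt^n_w|}{n}=|I_w|\longrightarrow\sigma_{s,r},\qquad
a_n\hh(\bt^n_w)=\max_{I_w}e_n-a_nH(w)\longrightarrow M_{s,r}-r .
\]
Both limits are positive, so $G_{\bt^n,a_n}(s,r)\to G_e(s,r)$.
\end{proof}

\section{Bienaym\'e-Galton-Watson trees and stable L\'evy trees}\label{sec:BGW}

\subsection{The total progeny}
Let $\tau$ be an unconditioned BGW($\xi$) tree. The probability $\P(\tau=\bt)$ is the product of $\P(\xi=j)$ over the letters $j$ of the code of $\bt$. Set
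\[
\pi_n=\P(|\tau|=n)\qquad\text{and}\qquad\Delta=\{n\ge2\colon\pi_n>0\},
\]
and note that $\pi_1=\P(\xi=0)$. Let $\lambda_0$ be the greatest common divisor of the support of $\xi$.

The Otter-Dwass formula states that $\pi_n=\P(S_n=n-1)/n$, see \cite[Section 6.1]{P}. Thus $\pi_n=0$ unless $n\equiv1\pmod{\lambda_0}$. Along this progression, the local limit theorem \cite[Theorem 4.2.1]{IL} gives $nb_n\pi_n\to\lambda_0\,\mathfrak g(0)>0$, where $\mathfrak g$ is the density of $X$. By \ref{xi3},
\begin{equation}\label{eq:pi}
\pi_n\le Cn^{-1-1/\gamma}\quad(n\ge1),\qquad \pi_n\ge c\,n^{-1-1/\gamma}\quad(n\in\Delta).
\end{equation}
Since $\Delta$ contains all large terms of the progression, we also have
\begin{equation}\label{eq:tail}
\P(|\tau|>y)\ge c\,y^{-1/\gamma}\quad(y\ge1),\qquad \sum_{n\in\Delta}\frac1n=\infty.
\end{equation}

\subsection{Convergence of the height process}
Let $\mathbf e$ be the normalized excursion of the height process with branching mechanism $\psi$. It is a random excursion in the sense of Section \ref{sec:real}, and $\cT$ is by definition the tree that it codes.

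\begin{thm}[Duquesne {\cite[Theorem 3.1]{D}}]\label{thm:D}
Under \ref{xi1} and \ref{xi2}, as $n\to\infty$ in $\Delta$, the function $e_{\tau^n,a_n}$, extended by $0$ at $s=1$, converges in distribution to $\mathbf e$ in the Skorokhod space of c\`adl\`ag functions on $[0,1]$.
\end{thm}

The finite variance case is due to Aldous \cite{A93}. Duquesne writes the result for $\lambda_0=1$. Its extension to other values of $\lambda_0$ is standard, see the comment on the standing assumptions in \cite{K13}, and it is in this generality that it is used in \cite[Section 4.3]{ADN}.

The limit is continuous and the height function determines the tree. By Skorokhod's representation theorem, we may and do define all the $\tau^n$ and $\mathbf e$ on one probability space so that
\begin{equation}\label{eq:coupling}
e_{\tau^n,a_n}\longrightarrow\mathbf e\quad\text{uniformly on $[0,1)$, almost surely.}
\end{equation}

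\section{Technical lemmas}\label{sec:tech}

The first lemma bounds the mean of an additive functional in terms of the mean of its toll. It plays the role of \cite[Lemma 5.1]{ADN}. An exact formula for this mean is given by Janson \cite[Lemma 5.1]{J16}, but a cruder count is enough here.

\begin{lemma}\label{lem:mean}
Let $\rho>1/\gamma$ and $n\in\Delta$. Let $f$ be a nonnegative function on trees with at least two vertices, such that $\E[f(\tau^k)]\le Ak^\rho$ for all $k\in\Delta$ with $k\le n$. Then
\[
\E\Big[\sum_{w\in\tau^{n,\circ}}f(\tau^n_w)\Big]\le CA\,n^{\rho+\theta},
\]
where $C$ does not depend on $f$, $A$ or $n$.
\end{lemma}

\begin{proof}
Fix a tree $\bu$ with $k\le n$ vertices. Consider the pairs $(\bt,w)$ with $|\bt|=n$ and $\bt_w=\bu$. Deleting the strict descendants of $w$ maps them bijectively onto the pairs $(\bt',w)$ where $|\bt'|=n-k+1$ and $w$ is a leaf of $\bt'$. Moreover $\P(\tau=\bt)=\P(\tau=\bt')\,\P(\tau=\bu)/\pi_1$. As $\bt'$ has at most $n-k+1$ leaves,
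\[
\E\big[\#\{w\in\tau^n\colon\tau^n_w=\bu\}\big]\le\frac{(n-k+1)\,\pi_{n-k+1}}{\pi_1\,\pi_n}\,\P(\tau=\bu).
\]
Multiply by $f(\bu)$, sum over $\bu$ and use \eqref{eq:pi} to get
\[
\E\Big[\sum_{w\in\tau^{n,\circ}}f(\tau^n_w)\Big]\le CA\,n^{1+1/\gamma}\sum_{k=1}^n(n-k+1)^{-1/\gamma}\,k^{\rho-1-1/\gamma}.
\]
In the last sum, the terms with $k\le n/2$ contribute at most $Cn^{\rho-2/\gamma}$ because $\rho>1/\gamma$. So do the terms with $k>n/2$, because $1/\gamma<1$.
\end{proof}

The next lemma is known. Its upper bound is due to Haas and Miermont \cite[Lemma 33]{HM} for $\beta>0$, and follows for every $\beta$ from the sharper estimates of Kortchemski \cite[Theorems 1 and 2]{K17}. We give a direct proof. The reduction of negative moments to the width is taken from \cite{ADJ}.

\begin{lemma}\label{lem:height}
For every $\beta\in\R$ and $n\in\Delta$, we have $c\,n^{\theta\beta}\le\E[\hh(\tau^n)^\beta]\le Cn^{\theta\beta}$.
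\end{lemma}

\begin{proof}
Since $\E[\hh(\tau^n)^\beta]\,\E[\hh(\tau^n)^{-\beta}]\ge1$, only the upper bound needs a proof. By Jensen's inequality, it suffices to treat $\beta=m$ and $\beta=-m$ for integers $m>1/\theta$. Note that $1/\theta\ge2$.

\smallskip\noindent
\textbf{Step 1: positive moments.} Along a longest path from the root of $\bt$, the subtrees have heights $\hh(\bt),\hh(\bt)-1,\ldots,0$. Therefore
\begin{equation}\label{eq:selfbound}
\hh(\bt)^m\le m\sum_{i=1}^{\hh(\bt)}i^{m-1}\le m\sum_{w\in\bt^\circ}\hh(\bt_w)^{m-1}.
\end{equation}
Fix $n\in\Delta$ and let $U\in(0,\infty)$ be the maximum of $k^{-\theta m}\,\E[\hh(\tau^k)^m]$ over $k\in\Delta$ with $k\le n$. For these $k$, Jensen's inequality gives
\[
\E[\hh(\tau^k)^{m-1}]\le U^{1-1/m}\,k^{\theta(m-1)}.
\]
We have $\theta(m-1)>1-\theta=1/\gamma$. Hence \eqref{eq:selfbound} and Lemma \ref{lem:mean} yield
\[
\E[\hh(\tau^j)^m]\le CU^{1-1/m}\,j^{\theta m}\qquad\text{for all $j\in\Delta$ with $j\le n$}.
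\]
Thus $U\le CU^{1-1/m}$, that is $U\le C^m$, and this bound does not depend on $n$.

\smallskip\noindent
\textbf{Step 2: negative moments.} Fix $n\in\Delta$, and let $N_1,N_2,\ldots$ be independent copies of $|\tau|$. We first show that, for integers $z\ge2$ and $j\le n$,
\begin{equation}\label{eq:forest}
\P(N_1+\cdots+N_z=j)\le C\pi_n\,n^m z^{1-\gamma m}.
\end{equation}
Let $N^*=\max(N_1,\ldots,N_{z-1})$. By \eqref{eq:tail}, $\P(N^*\le y)\le\exp(-czy^{-1/\gamma})$ for all $y>0$, and so
\[
\E[(N^*)^{-m}]=\int_0^\infty m\,y^{-m-1}\,\P(N^*\le y)\,\dd y\le Cz^{-\gamma m}.
\]
By symmetry, the left-hand side of \eqref{eq:forest} is at most $z\,\P(N_1+\cdots+N_z=j,\ N_z\ge N^*)$. Given $N_1,\ldots,N_{z-1}$, this event requires $N_z$ to take one prescribed value $k$, with $N^*\le k\le n$. By \eqref{eq:pi} and $m\ge1+1/\gamma$, such a value has probability
\[
\pi_k\le C\pi_n(n/k)^m\le C\pi_n(n/N^*)^m.
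\]
Taking expectations proves \eqref{eq:forest}.

Let $W(\bt)$ be the largest size of a generation of $\bt$, and let $x\ge2$. The generation sizes of $\tau$ form a nonnegative martingale started at $1$, so $\P(W(\tau)\ge x)\le1/x$. On this event, reveal $\tau$ up to its first generation with at least $x$ vertices, and let $z\ge x$ be the size of that generation. The $z$ subtrees rooted there are independent copies of $\tau$, and $|\tau|=n$ prescribes their total size $j\le n$. By \eqref{eq:forest},
\[
\P(W(\tau^n)\ge x)=\frac{\P(W(\tau)\ge x,\ |\tau|=n)}{\pi_n}\le\frac Cx\,n^m x^{1-\gamma m}=C\Big(\frac{x}{n^{1/\gamma}}\Big)^{-\gamma m}.
\]
As $\gamma m>m$, integration gives $\E[W(\tau^n)^m]\le Cn^{m/\gamma}$. Finally $\hh(\tau^n)\,W(\tau^n)\ge n-1\ge n/2$, whence $\E[\hh(\tau^n)^{-m}]\le Cn^{-m+m/\gamma}=Cn^{-\theta m}$.
\end{proof}

For $\alpha,\beta\in\R$, set $f_{\alpha,\beta}(\bt)=|\bt|^\alpha\,\hh(\bt)^\beta$ and $\rho=\alpha+\theta\beta$. Lemma \ref{lem:height} and \ref{xi3} give, for $k\in\Delta$ and $n\ge1$,
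\begin{equation}\label{eq:orders}
c\,k^\rho\le\E[f_{\alpha,\beta}(\tau^k)]\le Ck^\rho,\qquad
c\,n^{-\rho-\theta}\le\frac{b_n^{1+\beta}}{n^{1+\alpha+\beta}}\le Cn^{-\rho-\theta}.
\end{equation}
Together with Lemma \ref{lem:mean}, this proves the following bound.

\begin{corollary}\label{cor:bounded}
If $\alpha+\theta\beta>1/\gamma$, then $\sup_{n\in\Delta}\E[Z_n(\alpha,\beta)]<\infty$.
\end{corollary}

We end this section with the law of large numbers for fringe subtrees, see \cite{A91} and \cite[Theorem 7.12]{J12}. We include its short proof.

\begin{lemma}\label{lem:fringe}
For every tree $\bu$, we have $n^{-1}\,\#\{w\in\tau^n\colon\tau^n_w=\bu\}\to\P(\tau=\bu)$ in probability.
\end{lemma}

\begin{proof}
The code of $\tau^n$ is distributed as $(\xi_1,\ldots,\xi_n)$ conditioned on being a code, an event of probability $\pi_n\ge c\,n^{-2}$. By Section \ref{sec:discrete}, we have to count the occurrences of the code of $\bu$ in this word. Let $k=|\bu|$. Without the conditioning, an occurrence starts at each of the first $n-k+1$ positions with probability $\P(\tau=\bu)$, and these events are independent for positions that are congruent modulo $k$. Apply Hoeffding's inequality to each of the $k$ classes. For fixed $\varepsilon>0$, the probability that the count differs from $n\,\P(\tau=\bu)$ by more than $\varepsilon n$ is exponentially small in $n$. It still tends to $0$ after division by $\pi_n$.
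\end{proof}

\section{Phase transition for functionals of the mass and height}\label{sec:phase}

\subsection{Proof of Theorem \ref{thm:main} (i)}
Assume $\alpha+\theta\beta>1/\gamma$ and work under the coupling \eqref{eq:coupling}. Put $G_n=G_{\tau^n,a_n}$ and $G=G_{\mathbf e}$. By Lemma \ref{lem:ae}, almost surely $G_n\to G$ almost everywhere. By \eqref{eq:intGe} and \eqref{eq:intGt},
\[
\iint G=Z(\alpha,\beta),\qquad\iint G_n=Z_n(\alpha,\beta),\qquad\iint G_n^p=Z_n\big(1+p(\alpha-1),\,p\beta\big).
\]
Choose $p>1$ so close to $1$ that $1+p(\alpha-1)+\theta p\beta>1/\gamma$. By Corollary \ref{cor:bounded}, the expectations of $\iint G_n$ and $\iint G_n^p$ are bounded in $n$. By Fatou's lemma, those of $\iint G$ and $\iint G^p$ are finite. In particular $\E[Z(\alpha,\beta)]<\infty$.

Let $D_n=|G_n-G|$, so that $\E[\iint D_n^p]\le C$. For every $K\ge1$ we have
\[
D_n\le K(D_n\wedge1)+K^{1-p}D_n^p,
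\]
and therefore
\begin{equation}\label{eq:final}
\E\big[|Z_n(\alpha,\beta)-Z(\alpha,\beta)|\big]\le K\,\E\Big[\iint (D_n\wedge1)\Big]+CK^{1-p}.
\end{equation}
The function $D_n$ vanishes for $r\ge L_n$, where $L_n=\max(a_n\hh(\tau^n),\max\mathbf e)$. Almost surely $L_n$ converges, so $\iint(D_n\wedge1)\to0$ by bounded convergence. Moreover $\iint(D_n\wedge1)\le L_n$, and $(L_n)$ is bounded in $L^2$ by Lemma \ref{lem:height} and Fatou's lemma. Hence $\E[\iint(D_n\wedge1)]\to0$.

Letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:final} shows that $Z_n(\alpha,\beta)\to Z(\alpha,\beta)$ in $L^1$. This implies convergence in distribution and of the first moment. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}
Since $|\tau^n_w|/n\le1$, the quantity $Z_n(\alpha,\beta)$ is nonincreasing in $\alpha$. We may therefore assume that $\rho=\alpha+\theta\beta=1/\gamma$. Then $\rho+\theta=1$, and \eqref{eq:orders} gives
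\[
Z_n(\alpha,\beta)\ge\frac{c}{n}\sum_{w\in\tau^{n,\circ}}f_{\alpha,\beta}(\tau^n_w).
\]
On the other hand, by \eqref{eq:pi}, \eqref{eq:orders} and \eqref{eq:tail},
\[
\sum_{|\bu|\ge2}f_{\alpha,\beta}(\bu)\,\P(\tau=\bu)=\sum_{k\in\Delta}\pi_k\,\E[f_{\alpha,\beta}(\tau^k)]\ge c\sum_{k\in\Delta}\frac1k=\infty.
\]
Given $K>0$, choose a finite set of trees $\bu$ whose contribution to the left-hand side exceeds $K$. Applying Lemma \ref{lem:fringe} to each of them, we get
\[
\P\Big(\frac1n\sum_{w\in\tau^{n,\circ}}f_{\alpha,\beta}(\tau^n_w)>K\Big)\longrightarrow1 .
\]
Thus $Z_n(\alpha,\beta)\to\infty$ in probability. These variables are nonnegative, so their means tend to infinity as well. \qed

\end{document}
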